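\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frE}{\mathfrak{E}}
\newcommand{\sfD}{\mathsf{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{Localisation and topological phases of amorphous lattices}
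\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove dynamical localisation, in every dimension $d\geq 2$, for tight-binding Hamiltonians whose only disorder is the position of the atoms. The result covers Poisson points and random Delone sets with analytic matrix-valued hopping, and uses no monotonicity. When the hopping range is large we obtain mobility gaps that contain spectrum and carry a non-zero index, for each non-trivial entry of the periodic table. In particular, the amorphous Hamiltonian of Bourne--Prodan and Bourne--Mesland exhibits the integer quantum Hall effect, with plateaux of dense point spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Simulations on random point sets~\cite{AS,BP} and experiments on gyroscopic networks~\cite{Mitchell} indicate that a topological insulator needs no underlying crystal. In an amorphous medium, however, the density fluctuates on all scales, and rare dense or sparse regions put states into the gaps of the spectrum. The survival of a topological invariant then rests on the localisation of these states. For a random potential this mechanism is well understood~\cite{AG,BES,GKS}. When the disorder consists only of the positions of the sites, it has so far been a hypothesis.

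The index theory for this situation was developed by Bourne and Prodan~\cite{BP} and by Bourne and Mesland~\cite{BM}. They attach indices to Hamiltonians on a Delone set $\omega\subset\R^d$ and extend them to a Sobolev algebra $\mathcal{A}_{\mathrm{Sob}}$, which is meant to contain the Fermi projections in a mobility gap. Whether localisation actually leads into this algebra is left as an open problem in~\cite[Introduction and Section 6.2.1]{BM}. The basic example of both papers is
\begin{equation}\label{eq:BM}
(H_\omega\psi)(x)=\sum_{y\in\omega}e^{-i\Gamma\langle 0,x,y\rangle}e^{-\beta|x-y|}\psi(y),\qquad \psi\in\ell^2(\omega),
\end{equation}
where $\Gamma\langle 0,x,y\rangle$ is the magnetic flux through a triangle. To our knowledge, localisation has not been proved for this operator on any amorphous lattice in dimension $d\geq2$.

In this paper we prove localisation and compute the resulting indices. We work with random point sets that have a finite range of dependence and absolutely continuous local distributions. These include the Poisson process, an isotropic hard-core process, and Delone sets that are not a bounded displacement of any lattice. The hopping function is matrix-valued, exponentially decaying and real analytic. It may be singular at the origin if the atoms have a hard core. Our main result, Theorem \ref{thm:main}, says that an energy interval $I$ is localised as soon as it stays away from the spectrum of every configuration whose density is nearly constant on a large fixed scale. The conclusion is the bound
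\[
\bE\sup_{|f|\leq 1_I}\|\chi_xf(H_\omega)\chi_y\|\leq\exp\big(-c(\log|x-y|)^{3/2}\big)
\]
for distant unit cells $x$ and $y$. One consequence is that such a Hamiltonian on Poisson points of any density has pure point spectrum outside a compact set.

Our main application concerns a hopping range that is large compared with the atomic spacing. The Hamiltonian then has a continuum limit $H_0$. We show that every compact interval in a gap of $H_0$ becomes a mobility gap, that on a Delone set the Fermi projections lie in $\mathcal{A}_{\mathrm{Sob}}$, and that the index is almost surely that of $H_0$ (Theorems \ref{thm:limit} and \ref{thm:index}). It follows that a generator of each non-trivial group in Kitaev's table~\cite{Kitaev}, in each dimension $d\geq2$, is realised on Poisson points with no spectral gap at the Fermi level. This is the phenomenon observed numerically by Agarwala and Shenoy~\cite{AS}. For the Hamiltonian \eqref{eq:BM} on an amorphous Delone set in the plane and any $N$, suitable small values of $\beta$ and of the field give Hall plateaux with indices $1,\ldots,N$, up to a common sign. Each plateau is filled with dense point spectrum (Theorem \ref{thm:QHE}).

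The difficulty is that moving an atom has no monotone effect on the eigenvalues, so the usual input to multiscale analysis~\cite{FS} or to the fractional moment method~\cite{AM} is missing. We start from an idea of Bourgain~\cite{Bourgain}, which goes back to~\cite{BGS}: if a resonant region can be repaired by changing analytic parameters, then Cartan's lemma makes the resonance improbable. For point sets there are three obstacles. Atoms cannot be created, so a repair has to transport them. They must not collide on the way. Finally, analytic continuation over a distance $D$ costs a factor $e^{CD}$ in the exponent, which is far too much on the scale of the resonant region. We therefore repair a region of size $\ell$ simultaneously in blocks of side $D\approx(\log\ell)^{4/5}$. The cost is then $\ell^{o(1)}$, while a block has the wrong number of atoms with probability $e^{-cD^d}$, which is smaller than every power of $\ell$ when $d\geq2$.

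The closest earlier results concern random potentials. Localisation is known for the Poisson Schr\"odinger operator~\cite{GHK}, by the method of Bourgain and Kenig~\cite{BK}, for the random displacement model~\cite{KLNS}, and for potentials supported on Delone sets~\cite{GMRM,MRM}. Disordered Chern insulators on a crystal are studied in~\cite{PRR}. In all of these a fixed kinetic operator is perturbed by a potential. Our operators are instead infinite Euclidean random matrices in the sense of~\cite{MPZ}, where the continuum limit at high density also appears. We do not treat sharp cut-offs in the hopping function, singular hopping functions on Poisson points, or the Hamiltonian \eqref{eq:BM} with $\beta^{-1}$ comparable to the atomic spacing.

\subsection*{Outline}
Section \ref{sec:prelim} introduces the lattices and Hamiltonians and records the form of Cartan's lemma that we need. In Section \ref{sec:surgery} we state the localisation theorem and describe how configurations are repaired. The theorem is proved in Section \ref{sec:MSA} and applied to the continuum limit in Section \ref{sec:limit}. Section \ref{sec:index} computes the indices and ends with the two families of examples.

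\section{Preliminaries on amorphous lattices and their Hamiltonians}\label{sec:prelim}

\subsection{Amorphous lattices}
Throughout, $d\geq2$. A configuration is a locally finite subset of $\R^d$, and its points are called atoms. Cubes are half-open with sides parallel to the axes. We write $t\Lambda$ for the cube concentric with $\Lambda$ and $t$ times as large. The unit cells are the cubes $x+[0,1)^d$ with $x\in\Z^d$. We denote by $\chi_U$ multiplication by the indicator function of $U$, abbreviated to $\chi_x$ for a unit cell. Finally, $|U|$ is the volume of $U$ and $\langle x\rangle=1+|x|$.

\begin{defn}\label{def:lattice}
A random configuration $\omega$ is an \emph{amorphous lattice} if the following hold.
\begin{enumerate}
\item Its law is $\Z^d$-invariant, and the mean number $\varrho$ of atoms in a unit cell is positive.
\item There is an $R_0$ such that $\omega\cap U$ and $\omega\cap V$ are independent whenever $\dist(U,V)\geq R_0$.
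\item There is a $C_0$ such that, for every finite union $U$ of unit cells and every measurable set $\frE$ of configurations,
\begin{equation}\label{eq:ac}
\bP(\omega\in\frE)\leq C_0^{|U|}\sup_{\xi}\sum_{N\geq0}\frac{C_0^N}{N!}\Leb\big\{(x_1,\ldots,x_N)\in U^N:\xi\cup\{x_1,\ldots,x_N\}\in\frE\big\},
\end{equation}
where $\xi$ runs over the configurations disjoint from $U$.
\end{enumerate}
It has a \emph{hard core} if, for some $r>0$, distinct atoms are always at distance at least $r$.
\end{defn}

Condition (2) implies that the $\Z^d$-action is ergodic.

\begin{example}\label{ex:lattices}
\begin{enumerate}
\item A Poisson process of any intensity $z>0$.
\item The Mat\'ern process. Give the Poisson points independent uniform marks in $[0,1]$, and keep a point if its mark is the smallest within distance $r$.
\item A Delone set. Take the Mat\'ern process with $r\leq\frac12$. Choose an independent uniform point in $\frac12\Lambda$ for each unit cell $\Lambda$, and add it if there is no Mat\'ern point within distance $r$. The result is uniformly discrete and relatively dense. We take $r$ small and $z$ large, so that $\varrho>1$. Since arbitrarily large regions with one atom per cell occur, this set is almost surely not a bounded displacement of a lattice.
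\end{enumerate}
In each case $\omega$ is selected by a rule of range at most $R_1$ from a marked process $\Pi$ that is independent over unit cells and has $N$-point correlation functions bounded by $(z+2^d)^N$. Conditions (1) and (2) follow. To check (3), let $U^+$ be the $R_1$-neighbourhood of $U$ and condition on $\Pi\setminus U$. This leaves at most $2^{\#(\Pi\cap U^+\setminus U)}$ possibilities for $\xi=\omega\setminus U$, and the expectation of this number is at most $C^{|U|}$. For each $\xi$, the expected number of $\eta\subset\Pi\cap U$ with $\xi\cup\eta\in\frE$ is bounded by the sum in \eqref{eq:ac}.
\end{example}

\begin{lemma}\label{lem:LD}
The number $N_x$ of atoms in the unit cell at $x$ has all exponential moments. For each $\delta>0$ there are $C,c>0$ such that every cube $\Lambda$ of side $D$ made of unit cells satisfies
\[
\bP\big(|\#(\omega\cap\Lambda)-\varrho D^d|>\tfrac12\delta\varrho D^d\big)\leq Ce^{-cD^d}.
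\]
\end{lemma}
\begin{proof}
Equation \eqref{eq:ac} gives $\bP(N_x=N)\leq C_0^{N+1}/N!$. Split the unit cells into finitely many classes of mutually independent cells and apply Cram\'er's bound to each class.
\end{proof}

\subsection{Hamiltonians}
Let $M\in M_n(\C)$ be self-adjoint, let $B$ be a real skew-symmetric $d\times d$ matrix, and let $k:\R^d\to M_n(\C)$ satisfy $k(-x)=k(x)^*$. On $\ell^2(\omega,\C^n)$ we consider
\begin{equation}\label{eq:H}
(H_\omega\psi)(x)=M\psi(x)+\sum_{y\in\omega}e^{-i\langle x,By\rangle}k(x-y)\psi(y).
\end{equation}
Translating $\omega$ conjugates $H_\omega$ by a magnetic translation.

\begin{defn}\label{def:adm}
The Hamiltonian \eqref{eq:H} is \emph{admissible} for an amorphous lattice if, for some $w\in(0,1]$, one of the following holds.
\begin{enumerate}
\item The function $k$ extends holomorphically to $\{x+i\eta:|\eta|<w\}$.
\item The lattice has a hard core and $k|_{\R^d\setminus\{0\}}$ extends holomorphically to $\{x+i\eta:|\eta|<w\min(1,|x|)\}$.
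\end{enumerate}
In both cases we require $\|k(x+i\eta)\|\leq C_ke^{-\mu|x|}$ on this domain and at the origin, for some $\mu\in(0,1]$. Decreasing $w$ if necessary, we assume that $w\|B\|\leq\mu$. We say that $H$ has \emph{size at most} $e^s$ if $\|M\|$, $C_k$ and $\mu^{-1}$ are at most $e^s$.
\end{defn}

Polynomials times Gaussians satisfy (1). The function $e^{-|x|}$, multiplied by any polynomial in $x$ and $x/|x|$, satisfies (2) with $w=\frac12$.

From now on $H$ is admissible of size at most $e^s$, where $s$ is large. Constants $C,c>0$ may depend on $d$, $n$, $w$, the law of $\omega$ and the number $\delta$ fixed in Section \ref{sec:surgery}. They do not depend on $s$ or otherwise on $H$.

For a cube $\Lambda$ of side $R\geq1$, let $Z_\Lambda$ be the maximum of $\sum_{y\in\Z^d}N_ye^{-\mu|x-y|/2}$ over the unit cells $x$ that meet $\Lambda$. By Minkowski's inequality,
\begin{equation}\label{eq:Z}
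\bE Z_\Lambda^m\leq C_me^{dms}R^d.
\end{equation}
The Schur test shows that a matrix indexed by $\omega$ has norm at most $CZ_\Lambda$ if its entries are bounded by $e^{-\mu|x-y|/2}$ and vanish unless $x$ or $y$ lies in $\Lambda$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Almost surely $H_\omega$ is essentially self-adjoint on the finitely supported vectors.
\item If $g'\in C_c^\infty(\R)$, then $\bE\|\chi_xg(H_\omega)\chi_y\|\leq C_{g,m}e^{Cms}\langle x-y\rangle^{d-m}$ for all $m\geq1$. The same bound holds for any random subset of $\omega$, and with a hard core it holds without the expectation.
\item Let $\omega'$ be any configuration with at most $e^s$ atoms per unit cell. Then $\|H_{\omega'}\|\leq e^{Cs}$, and if $\dist(z,\sigma(H_{\omega'}))\geq\frac12e^{-s}$, then
\[
\|\chi_U(H_{\omega'}-z)^{-1}\chi_V\|\leq4e^{s}\exp\big(-e^{-Cs}\dist(U,V)\big).
\]
\end{enumerate}
\end{lemma}
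\begin{proof}
If $\phi$ is $1$-Lipschitz and supported in $\Lambda$, the iterated commutators satisfy $\|\ad_\phi^j(H)\|\leq C_je^{(j+1)s}Z_\Lambda$ for $j\geq1$. Hence there are compactly supported cut-offs $\phi_R\to1$ with $\bE\|[H,\phi_R]\|=O(R^{-1/2})$, by \eqref{eq:Z} with $m=2d$. If $H^*\psi=\pm i\psi$, then $\|\phi_R\psi\|\leq\|[H,\phi_R]\|\,\|\psi\|$. By Fatou's lemma $\psi=0$ almost surely, which is (1).

Duhamel's formula gives $\|\ad^m_\phi(e^{itH})\|\leq C_m|t|\langle t\rangle^{m-1}e^{2ms}(1+Z_\Lambda)^m$. Fourier inversion for $g'$ then bounds $\|\ad_\phi^m(g(H))\|$ by $C_{g,m}e^{2ms}(1+Z_\Lambda)^m$. For distant $x$ and $y$, take $\Lambda$ of side $|x-y|_\infty$ around the cell $y$, and take $\phi$ equal to $\frac14|x-y|_\infty$ on that cell. This gives (2), since $Z_\Lambda$ is monotone in $\omega$ and is at most $Ce^{ds}$ under a hard core.

Part (3) is the Combes--Thomas estimate. The Schur test bounds $\|H_{\omega'}\|$ and gives $\|e^{t\phi}H_{\omega'}e^{-t\phi}-H_{\omega'}\|\leq te^{Cs}$ for bounded $1$-Lipschitz $\phi$ and $0<t\leq\mu/4$. Choose $t$ so that this is at most $\frac14e^{-s}$.
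\end{proof}

\begin{defn}
We say that $H$ is \emph{localised} on an interval $I$ if
\[
\bE\sup_{|f|\leq1_I}\|\chi_xf(H_\omega)\chi_y\|
\]
decays faster than every power of $|x-y|$. The supremum is over Borel functions.
\end{defn}

Taking $f(E)=e^{-itE}1_I(E)$ shows that this is strong dynamical localisation. By the RAGE theorem, the spectrum in $I$ is then almost surely pure point.

\subsection{Small values of analytic functions}
We use Cartan's estimate in the following form~\cite[Lecture 11, Theorem 4]{Levin}. There is an absolute constant $C$ such that, if $g$ is holomorphic near the disc $|\zeta|\leq6$, with $|g|\leq1$ there and $|g(0)|\geq e^{-u}$ for some $u>0$, then
\begin{equation}\label{eq:Cartan}
\Leb\{\zeta\in[0,1]:|g(\zeta)|<e^{-tu}\}\leq Ce^{-t},\qquad t>0.
\end{equation}
It is important that the exponent in the next lemma does not depend on the number of variables. Distances and lengths in $\C^m$ refer to the maximum norm.\begin{lemma}\label{lem:prop}
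There is an absolute constant $C_1$ with the following property. Let $x,x_*\in\R^m$ be joined by a real path of length at most $D$. Suppose that $f$ is holomorphic with $|f|\leq1$ on the complex $20v$-neighbourhood of the path, and that $|f(x_*)|\geq e^{-u}$ with $u>0$. Then
\[
|f|\geq\exp\big(-tC_1^{1+D/v}u\big)
\]
on the cube $x+[-v,v]^m$, outside a subset of relative measure at most $Cme^{-t}$.
\end{lemma}
\begin{proof}
Let $y,y'$ be points of the path at distance at most $v$, and suppose that $|f(a)|\geq e^{-u'}$ at some $a\in y'+[-v,v]^m$. Apply \eqref{eq:Cartan} to $g(\zeta)=f(a+\zeta(y-a))$ with $t=C_1$, where $Ce^{-C_1}<\frac12$. We find $\zeta\in[\frac12,1]$ with $|g(\zeta)|\geq e^{-C_1u'}$, and the corresponding point lies in $y+[-v,v]^m$.

After at most $1+D/v$ such steps we reach a point $a\in x+[-v,v]^m$ with $|f(a)|\geq\exp(-C_1^{1+D/v}u)$. Now apply \eqref{eq:Cartan} on each segment from $a$ to the boundary of the cube. In these polar coordinates the radial density is $m\zeta^{m-1}\leq m$, which gives the claim.
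\end{proof}

\section{Balanced configurations and surgery}\label{sec:surgery}

\subsection{The localisation criterion}
Fix $\delta\in(0,1)$ and let $s$ be a power of two. For $\ell$ a power of two, an $\ell$-cube is a cube $\ell(x+[0,1)^d)$ with $x\in\Z^d$.

\begin{defn}
An $s$-cube is \emph{balanced} if it contains between $(1-\delta)\varrho s^d$ and $(1+\delta)\varrho s^d$ atoms. A configuration in a union of $s$-cubes is balanced if each of these cubes is.
\end{defn}

We use the length scales
\[
\ell_0=2^{\lceil s^{5/4}\rceil},\qquad\ell_{j+1}=\ell_j^{\alpha},\qquad\alpha=4d+6.
\]
Note that $e^{Cs}=\ell_0^{o(1)}$ as $s\to\infty$.

\begin{thm}\label{thm:main}
Fix an amorphous lattice in dimension $d\geq2$ and the numbers $n$, $w$ and $\delta$. There are $s_0$ and $c>0$ such that the following holds for every power of two $s\geq s_0$. Let $H$ be admissible of size at most $e^s$, and let $I\subset[-e^s,e^s]$ be a closed interval with
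\begin{equation}\label{eq:gap}
\dist(I,\sigma(H_{\omega'}))\geq e^{-s}\quad\text{for every balanced configuration }\omega'\text{ in }\R^d.
\end{equation}
Then $H$ is localised on $I$. More precisely,
\begin{equation}\label{eq:main}
\bE\sup_{|f|\leq1_I}\|\chi_xf(H_\omega)\chi_y\|\leq\exp\big(-c(\log|x-y|)^{3/2}\big),\qquad|x-y|_\infty\geq6\ell_0.
\end{equation}
Almost surely every eigenfunction with eigenvalue in $I$ satisfies $\|\chi_x\psi\|=O(e^{-|x|^c})$. Each fixed $E\in I$ is almost surely not an eigenvalue.
\end{thm}

We postpone the proof to Section \ref{sec:MSA}. A first consequence needs no small parameter in the model.

\begin{cor}\label{cor:high}
For every admissible Hamiltonian on a Poisson process there is an $E_0$ such that $H$ is localised on all compact intervals disjoint from $[-E_0,E_0]$.
\end{cor}
\begin{proof}
Balanced configurations have $\|H_{\omega'}\|\leq C's^d$ with $C'$ independent of $s$. The interiors of the intervals $\pm[C's^d+1,e^s]$, for large powers of two $s$, cover a neighbourhood of infinity.
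\end{proof}

For example, $k(x)=e^{-|x|^2}$ gives an unbounded operator, because the Poisson process has arbitrarily large tight clusters. So the corollary does describe part of its spectrum.

Until the end of Section \ref{sec:MSA} we assume the hypotheses of Theorem \ref{thm:main}. All inequalities are asserted for $s\geq s_0$ and hold uniformly over the scales $\ell=\ell_j$.

\subsection{Regular cubes}
A topological phase has gapless edges, so the resolvent of the restriction of $H$ to a cube is a poor object for an induction. We use an interior estimate instead.

\begin{defn}
Put $A=A(\ell)=\exp(\ell^{1/2})$. An $\ell$-cube $q$ is \emph{regular} at energy $E$ if
\begin{equation}\label{eq:reg}
\|\chi_q\psi\|^2<A^2\|\chi_{2q}(H-E)\psi\|^2+A^{-6}\|\psi\|^2
\end{equation}
for all non-zero $\psi$ supported in $3q$. Otherwise it is \emph{singular}. This depends only on the configuration in $3q$.
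\end{defn}

\begin{lemma}\label{lem:balanced}
If the configuration in $3q$ is balanced, then $q$ is regular at every $E\in I$.
\end{lemma}
\begin{proof}
Extend it to a balanced configuration $\omega'$ in $\R^d$ and put $G=(H_{\omega'}-E)^{-1}$. Then
\[
\chi_q\psi=\chi_qG\chi_{2q}(H_{\omega'}-E)\psi+\chi_qG(1-\chi_{2q})(H_{\omega'}-E)\psi.
\]
We have $\|G\|\leq e^s\leq A/2$. By Lemma \ref{lem:basic}(3), the second term has norm at most $e^{Cs}\exp(-e^{-Cs}\ell/2)\|\psi\|\leq\frac12A^{-3}\|\psi\|$.
\end{proof}

\subsection{Surgery}
Choose $r_1>0$ such that $1/r_1$ is an integer and $r_1^{-d}\geq2\varrho$. We \emph{fill} an $s$-cube with $m\leq2\varrho s^d$ atoms by taking the first $m$ of its points in the grid $r_1(\Z+\frac12)^d$, in lexicographic order. A balanced configuration in a $D$-cube, $D\geq s$, is \emph{standard} if it is obtained by filling a lexicographic initial segment of the $s$-cubes with $m+1$ atoms and the others with $m$ atoms, for some $m$. A standard configuration is determined by its cardinality, and its restriction to a smaller dyadic cube of side at least $s$ is again standard.

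We call a $D$-cube \emph{typical} if it admits a standard configuration with the same number of atoms. This is the case if that number is within $\frac12\delta\varrho D^d$ of $\varrho D^d$. By Lemma \ref{lem:LD},
\begin{equation}\label{eq:typical}
\bP(\text{a given $D$-cube is not typical})\leq Ce^{-cD^d}.
\end{equation}

\begin{defn}
A \emph{surgery} on an $\ell$-cube $q$ is one of the following operations on the configuration in $q$.
\begin{enumerate}
\item Leave it unchanged.
\item For a specified power of two $D\in[s,\ell]$, replace the contents of each typical $D$-cube in $q$ by the standard configuration of the same cardinality. In the other $D$-cubes use the smallest standard configuration.
\item Replace it by a specified standard configuration in $q$.
\end{enumerate}
The cube $q$ is \emph{robust} at energy $E$ if it is regular after every choice of one surgery on each of the $3^d$ $\ell$-cubes in $3q$.
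\end{defn}

Robustness depends only on $\omega\cap3q$. We will use three properties of surgeries.
\begin{itemize}
\item There are at most $\ell^{d+1}$ surgeries on an $\ell$-cube.
\item Surgeries of types (2) and (3) produce balanced configurations.
\item For any given configuration, the outcome of a surgery on an $\ell_{j+1}$-cube agrees, in each $\ell_j$-cube, with the outcome of some surgery on that smaller cube. Indeed, type (2) restricts to type (2) if $D\leq\ell_j$, and to a standard configuration otherwise.
\end{itemize}

If $\omega$ has a hard core $r$, then all configurations obtained by surgery are $r_*$-separated, where $r_*=\min(r,r_1/2)$. This is because the grid keeps a distance $r_1/2$ from the faces of the $s$-cubes.

\subsection{Moving the atoms}
A surgery of type (2) can be carried out by a short continuous motion. The middle step below uses the known fact that an optimal assignment gives collision-free straight paths~\cite{TMK}.

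\begin{lemma}\label{lem:move}
Let $U$ be a finite union of $D$-cubes. Suppose that two configurations agree outside $U$ and have the same number of atoms in each $D$-cube of $U$. Then one can be moved to the other along a path of length at most $D$ in the maximum norm. The atoms outside $U$ stay fixed and the others stay in their $D$-cubes. If both configurations are $r_*$-separated, then all configurations on the path are $r_*/(4\sqrt d)$-separated.
\end{lemma}
\begin{proof}
Contract the contents of each $D$-cube of $U$ towards its centre by the factor $1-t$, for $0\leq t\leq\frac12$. Distances within a cube remain at least $r_*/2$. A moving atom is at distance at least $a=tD/2$ from the complement of its cube and has moved by at most $a\sqrt d$. Its distance from any atom outside its cube is therefore at least $\max(a,r_*-2a\sqrt d)\geq r_*/(1+2\sqrt d)$.

Do this for both configurations. In each cube, match the contracted atoms $x_i$ and $y_i$ so that $\sum_i|x_i-y_i|^2$ is minimal. Comparison with a transposition gives $\langle x_i-x_j,y_i-y_j\rangle\geq0$, and so
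\[
|(1-t)(x_i-x_j)+t(y_i-y_j)|^2\geq\tfrac12\min\big(|x_i-x_j|^2,|y_i-y_j|^2\big),\qquad0\leq t\leq1.
\]
During this linear interpolation the atoms stay at distance at least $D/4$ from the faces. The first contraction, the interpolation and the reverse of the second contraction have lengths at most $D/4$, $D/2$ and $D/4$.
\end{proof}

\section{Multiscale analysis and dynamical localisation}\label{sec:MSA}

\subsection{Deterministic estimates}
Fix $E\in I$ and write $\ell=\ell_j$, $L=\ell_{j+1}$ and $A=A(\ell)$. Let $Q$ be an $L$-cube. In this subsection and the next, $H$ denotes the restriction of the Hamiltonian to a configuration in $3Q$ with at most $2\varrho\ell^d$ atoms in each $\ell$-cube. An $\ell$-cube $q$ is \emph{inner} if $3q\subset2Q$. We suppress the edge states by an absorbing term and consider
\[
T=H-E-i(1-\chi_{Q'}),\qquad Q'=\tfrac32Q.
\]

\begin{lemma}\label{lem:det}
\begin{enumerate}
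\item If all inner cubes are regular, then $\|T^{-1}\|\leq CA^2$.
\item If at most $9^d\alpha^2$ inner cubes are singular and $\|T^{-1}\|\leq\exp(\ell^{2d+2})$, then $Q$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be a unit vector supported in $3Q$. Put $\varphi=\chi_{2Q}(H-E)\psi$ and $u_q=\|\chi_q\psi\|$. Let $|q-q'|$ be the maximum-norm distance between the centres of two $\ell$-cubes, divided by $\ell$. For a regular inner cube $q$, Equation \eqref{eq:reg} applied to $\chi_{3q}\psi$ gives
\begin{equation}\label{eq:sub}
u_q\leq A\|\chi_{2q}\varphi\|+\sum_{q'}\vartheta(q,q')u_{q'},\qquad\vartheta(q,q')=A^{-1}e^{-2|q-q'|}.
\end{equation}
Here we used $A^{-3}\leq\vartheta(q,q')$ for $|q-q'|\leq1$, and
\[
A\|\chi_{2q}H\chi_{q'}\|\leq CAe^s\ell^de^{-\mu\ell|q-q'|/4}\leq\vartheta(q,q'),\qquad|q-q'|\geq2.
\]
Note that $\sum_{q'}\vartheta(q,q')e^{|q-q'|}\leq\frac12$.

For (1), take the $\ell^2$-norm of \eqref{eq:sub} over $q\subset Q'$. This gives $\|\chi_{Q'}\psi\|\leq2^{d/2}A\|\varphi\|+\frac12$. The number $a=\|(1-\chi_{Q'})\psi\|$ satisfies $a^2=-\operatorname{Im}\langle\psi,T\psi\rangle\leq\|T\psi\|$, and $\|\varphi\|\leq\|T\psi\|+a$. Hence $\frac12\leq CA(\|T\psi\|+\|T\psi\|^{1/2})$, so that $\|T\psi\|\geq cA^{-2}$.

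For (2), let $\mathcal Z$ be the set of $\ell$-cubes in $3Q$ that are not regular inner cubes. We claim that
\begin{equation}\label{eq:maxprinciple}
u_q\leq v_q:=2A\|\varphi\|+e^{-\dist(q,\mathcal Z)},
\end{equation}
with the distance in units of $\ell$. This is clear on $\mathcal Z$. Elsewhere \eqref{eq:sub} gives $u_q-v_q\leq\sum_{q'}\vartheta(q,q')(u_{q'}-v_{q'})$, so the maximum of $u-v$ cannot be positive.

The number of singular inner cubes is bounded. So there is a concentric cube $Q''$, made of $\ell$-cubes and with $Q\subset Q''\subset Q'$, whose boundary is at maximum-norm distance at least $3cL$ from all cubes of $\mathcal Z$. Split $\psi$ into its part in the $\ell$-cubes within distance $cL$ of $\partial Q''$ and the rest. Equation \eqref{eq:maxprinciple} controls the first part, and the decay of $k$, with $\mu\geq1/\ell$, controls the second. We obtain
\[
\|[H,\chi_{Q''}]\psi\|\leq L^{2d+2}\big(A\|\varphi\|+e^{-cL/\ell}\big).
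\]
Since $T\chi_{Q''}\psi=\chi_{Q''}\varphi+[H,\chi_{Q''}]\psi$ and $L^{1/2}=\ell^{2d+3}$, it follows that
\[
\|\chi_Q\psi\|\leq2e^{\ell^{2d+2}}L^{2d+2}\big(A\|\varphi\|+e^{-cL/\ell}\big)\leq\tfrac12A(L)\|\varphi\|+\tfrac12A(L)^{-3}.\qedhere
\]
\end{proof}

\subsection{Resonances}
Let $D$ be the smallest power of two with $D\geq(\log_2\ell)^{4/5}$. Then $s\leq D\leq\ell$. Fix a choice $\mathcal S$ of one surgery on each $L$-cube of $3Q$. Fix also a union $U$ of at most $27^d\alpha^2$ $\ell$-cubes, contained in the $L$-cubes on which $\mathcal S$ is of type (1). Let $\mathcal S\omega$ be the resulting configuration in $3Q$. Let $\mathcal S_U\omega$ be obtained from it by the surgery of type (2) with parameter $D$ on the $\ell$-cubes of $U$.

The next result takes the place of a Wegner estimate. We put $\|T^{-1}\|=\infty$ if $T$ is not invertible.

\begin{prop}\label{prop:wegner}
Let $\frE(\mathcal S,U)$ be the event that all $D$-cubes in $3Q$ are typical for $\omega$, all inner cubes are regular for $\mathcal S_U\omega$, and the operator $T$ of $\mathcal S\omega$ has $\|T^{-1}\|>\exp(\ell^{2d+2})$. Then $\bP(\frE(\mathcal S,U))\leq e^{-\ell}$.
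\end{prop}
\begin{proof}
If there is a hard core, we include $r$-separation in the definition of the event. We apply \eqref{eq:ac}. Fix $\xi=\omega\setminus U$, the number $N$ of atoms in $U$, and the $D$-cube that contains each of $x_1,\ldots,x_N$. These data determine $\mathcal S\omega$ outside $U$, and they determine all of $\mathcal S_U\omega$. We may assume that they satisfy the first two conditions of the event. Then $N\leq C\ell^d$, and by Lemma \ref{lem:det}(1) we may assume that $N\geq1$.

Regard $T$ as a matrix-valued function $T(x)$ of $x=(x_1,\ldots,x_N)\in\R^{dN}$. Its diagonal blocks are constant, since each $D$-cube is contained in $Q'$ or disjoint from it. Let $x$ be a point for which the event occurs. Lemma \ref{lem:move} joins $x$ to an enumeration $x_*$ of $\mathcal S_U\omega\cap U$, and $\|T(x_*)^{-1}\|\leq CA^2$ by Lemma \ref{lem:det}(1). There is a negative power of two $v$, depending only on $d$, $w$ and, in the hard-core case, $r_*$, such that $T(z)$ is holomorphic on the complex $20v$-neighbourhood of the path. In case (2) of Definition \ref{def:adm} this uses the separation in Lemma \ref{lem:move}. We also take $v$ so small that each atom has imaginary part of length at most $w/2$ there. Put
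\[
f(z)=\det\big(T(z)T(x_*)^{-1}\big),\qquad f(x_*)=1.
\]

We first bound $f$ from above. Write $y_a+i\eta_a$ for the complex position of the atom $a$, with $\eta_a=0$ for the fixed atoms. Conjugate $T(z)$ by the diagonal matrix with entries $e^{-\langle\eta_a,By_a\rangle}$. This leaves the determinant unchanged, and the modulus of the magnetic factor in the entry $(a,b)$ becomes
\[
\exp\langle\eta_a+\eta_b,B(y_b-y_a)\rangle\leq e^{\mu|y_a-y_b|}.
\]
All off-diagonal blocks of the conjugated matrix therefore have norm at most $e^s$. It differs from $T(x_*)$ only in the rows and columns of the moving atoms, by a matrix of rank at most $2nN$ and norm at most $L^{d+1}$. As $1+CA^2L^{d+1}\leq A^3$, we conclude that $|f|\leq A^{6nN}$.

For real $z$ no conjugation is needed. The singular values of $T(z)T(x_*)^{-1}$ are then at most $A^3$, and all but $4nN$ of them equal $1$. Hence
\begin{equation}\label{eq:inverse}
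\|T(z)^{-1}\|\leq CA^{2+12nN}|f(z)|^{-1}.
\end{equation}
Apply Lemma \ref{lem:prop} to $A^{-6nN}f$, with $u=6nN\ell^{1/2}$ and $t=\ell^{d+1}$. Since $D\leq2(\log_2\ell)^{4/5}$, we have $C_1^{1+D/v}\leq\ell^{1/4}$. Thus $|f|\geq\exp(-C\ell^{2d+7/4})$ on $x+[-v,v]^{dN}$, outside a subset of relative measure $CNe^{-t}$. By \eqref{eq:inverse}, within this cube the event can occur only on that subset.

Now partition the product of the $N$ prescribed $D$-cubes into cubes of side $v$. In each cube that meets the event, choose a point $x$ of the event and use the bound just proved. Summing over these cubes and over the prescriptions, we see that the $N$th Lebesgue measure in \eqref{eq:ac} is at most $CN(2^d|U|)^Ne^{-t}$. Therefore
\[
\bP(\frE(\mathcal S,U))\leq\exp\big(C|U|-\ell^{d+1}\big)\leq e^{-\ell}.\qedhere
\]
\end{proof}

\subsection{The induction}
Put $p(\ell)=\exp(-(\log\ell)^{3/2})$.

\begin{prop}\label{prop:MSA}
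For every $E\in I$ and $j\geq0$, an $\ell_j$-cube is robust at energy $E$ with probability at least $1-p(\ell_j)$.
\end{prop}
\begin{proof}
If $\omega\cap3q$ is balanced, it remains so after all surgeries, and $q$ is robust by Lemma \ref{lem:balanced}. For $j=0$ this fails with probability at most $C\ell_0^de^{-cs^d}$. That is at most $p(\ell_0)$, because $(\log\ell_0)^{3/2}=O(s^{15/8})$ and $d\geq2$.

Suppose that the claim holds for $\ell=\ell_j$, and let $Q$ be an $L$-cube. We exclude three events.
\begin{enumerate}
\item Some $D$-cube in $3Q$ is not typical. By \eqref{eq:typical} this has probability at most $CL^d\exp(-c(\log\ell)^{8/5})$.
\item There are $\alpha^2$ inner cubes that are not robust and have mutual distances $|q-q'|\geq5$. By independence this has probability at most $(L^dp(\ell))^{\alpha^2}$.
\item The event $\frE(\mathcal S,U)$ occurs for some $\mathcal S$ and $U$. There are at most $L^C$ choices, so by Proposition \ref{prop:wegner} this has probability at most $L^Ce^{-\ell}$.
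\end{enumerate}
Since $p(L)=p(\ell)^{\alpha^{3/2}}$, the three probabilities add up to at most $p(L)$.

Assume that none of these events occurs. Then at most $9^d\alpha^2$ inner cubes are not robust. Given $\mathcal S$, let $U$ be the union of the cubes $3q$ over these inner cubes $q$, intersected with the $L$-cubes on which $\mathcal S$ is of type (1).

In each $\ell$-cube, both $\mathcal S\omega$ and $\mathcal S_U\omega$ are obtained from $\omega$ by a single surgery. Robust inner cubes are therefore regular for both configurations. If an inner cube $q$ is not robust, then $\mathcal S_U\omega$ is balanced in $3q$, so $q$ is regular for $\mathcal S_U\omega$ by Lemma \ref{lem:balanced}. As $\frE(\mathcal S,U)$ does not occur, the operator $T$ of $\mathcal S\omega$ has $\|T^{-1}\|\leq\exp(\ell^{2d+2})$. By Lemma \ref{lem:det}(2), $Q$ is regular for $\mathcal S\omega$. Since $\mathcal S$ was arbitrary, $Q$ is robust.
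\end{proof}

\subsection{From one energy to all energies}
It is known that fixed-energy estimates can be upgraded to dynamical localisation by elementary means, see~\cite{Chulaevsky}. Definition \eqref{eq:reg} allows a short argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q$ be an $\ell$-cube, $\ell=\ell_j$, and put $\nu=n\,\#(\omega\cap3q)$. Condition \eqref{eq:reg} says that a $\nu\times\nu$ matrix, whose entries are quadratic polynomials in $E$, is positive definite. It holds for large $|E|$, so the determinant has at most $2\nu$ zeros. The singular energies in $I$ therefore form a union of at most $2\nu+1$ closed intervals.

Let $|q-q'|\geq5$. If $q$ and $q'$ have a common singular energy in $I$, then one of them is singular at the left endpoint of one of the intervals of the other. By independence and Proposition \ref{prop:MSA}, this has probability at most $C\ell^dp(\ell)$. By \eqref{eq:Z} and Markov's inequality, we also have
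\begin{equation}\label{eq:outside}
\|\chi_{2q}H_\omega(1-\chi_{3q})\|\leq Ce^se^{-\mu\ell/4}Z_{3q}\leq A^{-4}
\end{equation}
with probability at least $1-p(\ell)$, and likewise for $q'$. Call the pair $(q,q')$ good if there is no common singular energy and \eqref{eq:outside} holds for both cubes.

Consider a good pair. Partition $I$ into at most $|I|A^4+1$ intervals $\Delta$ of length at most $A^{-4}$. If $q$ is regular at some $E\in\Delta$ and $\psi=1_\Delta(H_\omega)\psi$, then \eqref{eq:reg} for $\chi_{3q}\psi$ and \eqref{eq:outside} give
\begin{equation}\label{eq:small}
\|\chi_q\psi\|\leq3A^{-3}\|\psi\|.
\end{equation}
Let $I_1$ be the union of these intervals. By orthogonality,
\[
\|\chi_q1_{I_1}(H_\omega)\|^2\leq9A^{-6}(|I|A^4+1)\leq A^{-1}.
\]
On the remaining intervals $q'$ is regular, so the same bound holds for $\chi_{q'}1_{I\setminus I_1}(H_\omega)$. Hence $\|\chi_qf(H_\omega)\chi_{q'}\|\leq2A^{-1/2}$ whenever $|f|\leq1_I$.

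Given $x$ and $y$, choose $j$ with $6\ell_j\leq|x-y|_\infty<6\ell_{j+1}$ and take the $\ell_j$-cubes that contain them. The left-hand side of \eqref{eq:main} is at most $C\ell_j^dp(\ell_j)$, and \eqref{eq:main} follows.

By the Borel--Cantelli lemma, almost surely for all large $j$ every pair of $\ell_j$-cubes with $|q-q'|\geq5$ within distance $\ell_{j+2}$ of the origin is good. Let $\psi$ be an eigenfunction with eigenvalue $E\in I$ and $\chi_y\psi\neq0$. By \eqref{eq:small}, the $\ell_j$-cube containing $y$ is singular at $E$ for all large $j$. For a fixed $E$ this has probability zero by Proposition \ref{prop:MSA}. In general it implies that $\|\chi_x\psi\|\leq3A(\ell_j)^{-3}\|\psi\|$ for $6\ell_j\leq|x-y|_\infty<6\ell_{j+1}$ and $j$ large, which is the stated decay.
\end{proof}

\section{The continuum limit}\label{sec:limit}

Fix an amorphous lattice and admissible data $(M,k,B)$. For $0<\eps\leq1$ we stretch the hopping range by the factor $1/\eps$ and put
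\begin{equation}\label{eq:Heps}
(H^\eps_\omega\psi)(x)=M\psi(x)+\frac{\eps^d}{\varrho}\sum_{y\in\omega}e^{-i\eps^2\langle x,By\rangle}k(\eps(x-y))\psi(y).
\end{equation}
Equivalently, we keep the hopping range and increase the density. This Hamiltonian is admissible with the same $w$ and with decay rate $\eps\mu$. Its continuum limit is the bounded operator
\[
(H_0\psi)(x)=M\psi(x)+\int_{\R^d}e^{-i\langle x,By\rangle}k(x-y)\psi(y)\,dy
\]
on $L^2(\R^d,\C^n)$.

\begin{lemma}\label{lem:embed}
For every $\tau>0$ there is a $\delta\in(0,1)$ with the following property. If $\eps s\leq\delta$ and $\omega'$ is balanced, then there is an isometry $V:\ell^2(\omega',\C^n)\to L^2(\R^d,\C^n)$, commuting with constant matrices, such that
\[
\widetilde H=M+V(H^\eps_{\omega'}-M)V^*
\]
satisfies $\|\widetilde H-H_0\|\leq\tau$. In particular, $\sigma(H^\eps_{\omega'})$ lies within distance $\tau$ of $\sigma(H_0)$.
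\end{lemma}
\begin{proof}
Rescale space by $\eps$. Partition each rescaled $s$-cube into sets $C_x$ of equal volume, one for each of its atoms $x$. Then $a_x=\eps^d/(\varrho|C_x|)$ lies in $[1-\delta,1+\delta]$. Put
\[
(V\psi)(x')=|C_x|^{-1/2}e^{-i\langle x',Bx\rangle}\psi(x),\qquad x'\in C_x.
\]
For $x'\in C_x$ and $y'\in C_y$, the integral kernel of $\widetilde H-M$ is
\[
(a_xa_y)^{1/2}e^{-i\Phi}e^{-i\langle x',By'\rangle}k(x-y),\qquad\Phi=\langle x',Bx\rangle+\langle x,By\rangle+\langle y,By'\rangle+\langle y',Bx'\rangle.
\]
The phase $\Phi$ is invariant under a common translation of the four points, so it is $O(\delta\langle x'-y'\rangle)$. By the Schur test, $\|\widetilde H-H_0\|$ is at most
\[
O(\delta)+\int_{\R^d}\sup_{|h|\leq2\delta\sqrt d}\|k(x+h)-k(x)\|\,dx,
\]
which tends to zero with $\delta$ by dominated convergence. Finally, $\widetilde H$ is unitarily equivalent to the direct sum of $H^\eps_{\omega'}$ and infinitely many copies of $M$.
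\end{proof}

The last sentence of the proof also shows that $\sigma(M)\subset\sigma(H_0)$.

Suppose that $\omega$ is a Delone set with fixed constants. A uniform random shift turns its law into an ergodic $\R^d$-invariant measure on its hull, and hence gives a trace per unit volume. The algebra $\mathcal{A}_{\mathrm{Sob}}$ of~\cite[Section 6.2.1]{BM} consists of the bounded covariant operators that lie in the closure of the continuous finite-range kernels for each of the norms $\sum_{|\mathbf a|\leq m}\|\partial^{\mathbf a}(\cdot)\|_{L^t}$, with $m,t\in\mathbb N$. Here $\partial_j=[X_j,\cdot\,]$ and the $L^t$-norms refer to this trace. We write $P_E=1_{(-\infty,E]}(H^\eps_\omega)$ for the Fermi projection.

\begin{thm}\label{thm:limit}
Let $I$ be a compact interval disjoint from $\sigma(H_0)$. For all sufficiently small $\eps$, the Hamiltonian $H^\eps$ is localised on $I$, and all conclusions of Theorem \ref{thm:main} hold with $s$ of order $1/\eps$. Moreover, for every $m$,
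\begin{equation}\label{eq:fermi}
\bE\sup_{E\in I}\|\chi_xP_E\chi_y\|\leq C_m|x-y|^{-m},\qquad|x-y|_\infty\geq6\ell_0,
\end{equation}
with $C_m$ independent of $\eps$. If $\omega$ is a Delone set, then $P_E\in\mathcal{A}_{\mathrm{Sob}}$ for all $E\in I$.
\end{thm}
\begin{proof}
Choose a compact interval $I'$ that contains $I$ in its interior and is disjoint from $\sigma(H_0)$. Take $\delta$ from Lemma \ref{lem:embed} with $\tau=\frac12\dist(I',\sigma(H_0))$, and let $s$ be the largest power of two with $\eps s\leq\delta$. For small $\eps$ we have $s\geq s_0$, the size of $H^\eps$ is at most $e^s$, and \eqref{eq:gap} holds for $I'$. So Theorem \ref{thm:main} applies.

Fix a smooth $g:\R\to[0,1]$ that equals $1$ to the left of $I'$ and $0$ to the right of $I'$. For $E\in I$ we have $P_E=g(H^\eps_\omega)+f_E(H^\eps_\omega)$ with $|f_E|\leq1_{I'}$. Now \eqref{eq:fermi} follows from \eqref{eq:main} and Lemma \ref{lem:basic}(2), because $e^{Cs}\leq\ell_0^{1/2}$.

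In the Delone case, split the kernel of $P_E$ according to the unit cell $h$ that contains $x-y$. Each piece has a bounded number of entries in every row and column. Its Sobolev norms are therefore bounded by a power of $\langle h\rangle$ times the ordinary $L^t$-norm of its kernel. By \eqref{eq:fermi} these bounds are summable over $h$. Each piece can be approximated by continuous kernels of bounded range in the ordinary $L^t$-norm, and hence in the Sobolev norms.
\end{proof}

\section{Index pairings and topological phases}\label{sec:index}

\subsection{The Clifford index}
We treat all symmetry classes together. Let $\F=\R$ or $\C$. Let $\F^n$ carry an orthogonal or unitary representation of the Clifford algebra $Cl_{p,q}$, whose generators $e_i$ comprise $p$ of square $1$ and $q$ of square $-1$. We assume that $M$ and $k(x)$ have entries in $\F$ and anti-commute with the $e_i$, and that $B=0$ if $\F=\R$. Each of the ten classes of free-fermion Hamiltonians can be written in this form~\cite{Kellendonk,Kitaev}. An energy $E$ is \emph{compatible} if $H-E$ anti-commutes with the $e_i$. Thus $E$ is arbitrary if $p=q=0$, and $E=0$ otherwise.

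The index takes values in the Atiyah--Bott--Shapiro group $\mathfrak K_{p,q+d}$~\cite{ABS}. This is the Grothendieck group of finite-dimensional graded $Cl_{p,q+d}$-modules, modulo those that extend to $Cl_{p+1,q+d}$. It is isomorphic to $KO_{p-q-d}(\R)$ or $K_{p+q+d}(\C)$, which is the corresponding entry of the periodic table. All irreducible graded modules have the same dimension, and the class of any one of them generates the group.

As in~\cite{BM}, let $\gamma^j$ and $\rho^j$ be the anti-commuting generators of $Cl_{d,0}$ and $Cl_{0,d}$ on $\bigwedge^*\R^d$, and let $\kappa$ be the grading of this space. For an operator $a$ we write $\hat a=a\otimes\kappa$. The operators $\hat e_i$ and $\rho^j$ generate $Cl_{p,q+d}$. Let $J=1-2P_E$ for a compatible energy $E$, which we assume is not an eigenvalue if $p+q>0$. With $u(x)=x/|x|$, extended by any unit vector at the origin, put
\[
F=\sum_{j=1}^du_j(X)\otimes\gamma^j,\qquad K=\hat JF+F\hat J.
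\]
Both $\hat J$ and $F$ are self-adjoint unitaries that anti-commute with the generators of $Cl_{p,q+d}$. The operator $K=\sum_j[J,u_j(X)]\otimes\kappa\gamma^j$ commutes with all of them.

\begin{defn}
If $K$ is compact, $\Ind(H,E)\in\mathfrak K_{p,q+d}$ is the class of the module $\Ker(K-2)=\Ker(\hat J-F)$, graded by $\hat J$.
\end{defn}

This is an index of a Fredholm pair, of the kind studied in~\cite{ASS,BCLR}. If $p=q=0$, then $\psi\mapsto P_E\psi$ identifies $\Ker(\hat J-F)$ with the kernel of $P_EFP_E$ on the range of $P_E$, and the inverse is $\psi\mapsto\psi+\kappa F\psi$. So we recover the usual strong index, up to a universal sign. In particular, for $\F=\C$ and $d=2$ it is the Fredholm index of $P_E(u_1+iu_2)P_E$, which defines the Hall conductance~\cite{ASS,BES}.

The definition also applies to $H_0$ and $\widetilde H$ when $E$ is in a gap. Apart from $M$, these operators have bounded, exponentially decaying kernels. Their commutators with $u_j(X)$ are therefore compact, and so are those of $J$.

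The index can be read off from the single compact self-adjoint operator
\begin{equation}\label{eq:S}
S=(\hat J+F)K=F+\hat J+\hat JF\hat J+F\hat JF.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $S$ and $S'$ arise in this way, and extend them by zero to a common $Cl_{p,q+d}$-module. Suppose that $S'$ has at most $N$ eigenvalues of modulus greater than $2$. If $\|S-S'\|<1/(N+1)$, then the two indices agree.
\end{lemma}
\begin{proof}
For $0<\lambda<2$, the space $\Ker(K-\lambda)$ is graded by $(\hat J+F)/\sqrt{2+\lambda}=\sgn S$. It has the additional odd generator $(\hat J-F)/\sqrt{2-\lambda}$, so its class is zero. We have $S^2=(2+K)K^2$, and the function $(2+\lambda)\lambda^2$ is less than $4$ on $[-2,0]$ and increases to $16$ on $[0,2]$. For any $\tau\in[2,4)$, the index is therefore the class of the spectral subspace $\{|S|>\tau\}$, graded by $\sgn S$.

Choose $\tau\in(2,4)$ at distance at least $1/(N+1)$ from $\sigma(|S'|)$. Along the segment from $S'$ to $S$, the operators anti-commute with the Clifford generators and $\pm\tau$ stay outside the spectrum. The graded modules vary continuously and so are isomorphic.
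\end{proof}

In particular, the index is constant along norm-continuous paths $(J_t,F_t)$ with $K_t$ compact. It follows that $u$ may be replaced by any measurable unit vector field $u'$ with $u'-u\to0$ at infinity, since we can rotate $u(x)$ to $u'(x)$ along a shortest arc. This has two consequences. The index is unchanged when $\omega$ is translated. It vanishes for a finite configuration, where $u'$ can be taken constant on the atoms.

\subsection{The index of an amorphous Hamiltonian}
We keep the notation and the choice of $s$ from Theorem \ref{thm:limit}, and write $\Lambda_R=[-R/2,R/2)^d$. The blocks of $K$ satisfy
\begin{equation}\label{eq:Kblock}
\|\chi_{y+h}K\chi_y\|\leq C\langle h\rangle\langle y\rangle^{-1}\|\chi_{y+h}P_E\chi_y\|.
\end{equation}
Suppose that $\bE\sup_E\|\chi_{y+h}P_E\chi_y\|\leq a(h)$ for all $y$. For each $h$, bound the supremum of \eqref{eq:Kblock} over $y$ by the $\ell^{2d}$-norm, and then sum over $h$. This gives
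\begin{equation}\label{eq:tail}
\bE\sup_E\|K(1-\chi_{\Lambda_R})\|\leq CR^{-1/2}\sum_h\langle h\rangle a(h)^{1/2d}.
\end{equation}
By \eqref{eq:fermi} the sum is at most $C\ell_0^{d+1}$. So almost surely $K$ is compact and the index is defined for every compatible $E\in I$.

The next lemma says that the index is determined in a finite region.

\begin{lemma}\label{lem:compare}
There is a constant $C_2$ with the following property. Let $R\geq e^{C_2s}$ and let $\omega'$ be a configuration that agrees with $\omega$ in $\Lambda=\Lambda_R$. Suppose that $\omega'$ has at most $e^s$ atoms per unit cell and that $\dist(E,\sigma(H_{\omega'}))\geq e^{-s}$. Suppose that the index of $H_\omega$ is defined at $E$ and that
\begin{equation}\label{eq:cond}
Z_\Lambda\leq R^{d+1},\qquad\|K(1-\chi_{\Lambda/2})\|\leq R^{-1/4}.
\end{equation}
Then $\Ind(H_\omega,E)=\Ind(H_{\omega'},E)$.
\end{lemma}
\begin{proof}
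Subtract $E$ from both Hamiltonians, mark the objects belonging to $\omega'$ with a prime, and extend all operators by zero to $\omega\cup\omega'$. Lemma \ref{lem:basic}(3) and a contour integral give
\begin{equation}\label{eq:contour}
\|\chi_Ue^{tH'}P'\chi_V\|+\|\chi_Ue^{-tH'}(1-P')\chi_V\|\leq e^{Cs}\exp\big(-e^{-Cs}(t+\dist(U,V))\big),\qquad t\geq0.
\end{equation}
With \eqref{eq:Kblock} this yields $\|K'(1-\chi_{\Lambda_{R'}})\|\leq e^{Cs}/R'$ for all $R'\geq1$. Taking $R'=e^{Cs}$ and counting the atoms in $\Lambda_{R'}$, we see that $S'$ has at most $e^{C's}$ eigenvalues of modulus greater than $2$.

Let $\iota:\ell^2(\omega',\F^n)\to\ell^2(\omega,\F^n)$ be restriction to $\Lambda$. The operator
\[
Y=H\iota-\iota H'=(1-\chi_\Lambda)H\chi_\Lambda-\chi_\Lambda H'(1-\chi_\Lambda)
\]
satisfies $\|Y\|\leq e^{Cs}R^{d+1}$ and $\|Y\chi_{3\Lambda/4}\|\leq e^{Cs}R^{d+1}\exp(-e^{-s}R/16)$. Differentiating $e^{-tH}(1-P)\iota e^{tH'}P'$ shows that
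\[
(1-P)\iota P'=\int_0^\infty e^{-tH}(1-P)\,Y\,e^{tH'}P'\,dt,
\]
and there is a corresponding formula for $P\iota(1-P')$. No gap is needed for $H$, since $\|e^{-tH}(1-P)\|\leq1$ and $\|e^{tH}P\|\leq1$. Put $\chi=\chi_{\Lambda/2}$. As $P\iota-\iota P'=P\iota(1-P')-(1-P)\iota P'$, Equation \eqref{eq:contour} gives
\[
\|(J-J')\chi\|\leq e^{Cs}R^{d+1}\exp(-e^{-Cs}R).
\]

By \eqref{eq:S} we have $\|\chi(S-S')\chi\|\leq4\|(J-J')\chi\|$ and $\|S-\chi S\chi\|\leq4\|K(1-\chi)\|$, and the latter also holds with primes. For $C_2$ large we obtain $\|S-S'\|\leq5R^{-1/4}<1/(e^{C's}+1)$. Lemma \ref{lem:stable} completes the proof.
\end{proof}

\begin{thm}\label{thm:index}
Let $I$ be a compact interval disjoint from $\sigma(H_0)$, and let $\eps$ be sufficiently small.
\begin{enumerate}
\item Almost surely $\Ind(H^\eps_\omega,E)=\Ind(H_0,E)$ for all compatible $E\in I$.
\item Let $\omega$ be one of the lattices of Example \ref{ex:lattices}. In the Delone case assume that $\varrho\dist(I,\sigma(M))>\int\|k\|$. Then every compatible $E\in I$ with $\Ind(H_0,E)\neq0$ lies almost surely in $\sigma(H^\eps_\omega)$.
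\end{enumerate}
\end{thm}
\begin{proof}
First let $\omega'$ be balanced. The segment from $H_0$ to the operator $\widetilde H$ of Lemma \ref{lem:embed} has no spectrum in $I$, so these two operators have the same index. Replace $u$ by the vector field that equals $u(x)$ on $C_x$. Then $F$ respects the decomposition of $\widetilde H$ into $H^\eps_{\omega'}$ and copies of $M$, and $K=0$ on the latter. Hence $\Ind(H^\eps_{\omega'},E)=\Ind(H_0,E)$.

Now take $R=\ell_0^{4d+8}$. By \eqref{eq:Z}, \eqref{eq:tail} and Markov's inequality, \eqref{eq:cond} holds for all compatible $E\in I$ with probability at least $1-C/\ell_0$. The configuration in $\Lambda_R$ is balanced with probability at least $1-CR^de^{-cs^d}$. This also tends to $1$ as $\eps\to0$, because $\log R=O(s^{5/4})$. When both events occur, extend $\omega\cap\Lambda_R$ to a balanced $\omega'$ and apply Lemma \ref{lem:compare}. Thus the conclusion of (1) holds on an event of positive probability. It is invariant under translations, so by ergodicity it holds almost surely.

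For (2), recall that the spectrum is almost surely a fixed set, by ergodicity. Suppose that $E$ is not in this set. Then $P_E=g(H^\eps_\omega)$ for a fixed $g$ with $g'\in C_c^\infty(\R)$. Keep $\eps$ fixed, let $R$ be large, and condition on the absence of points of the underlying Poisson process in $\Lambda_R$. This event has positive probability. The bounds \eqref{eq:Z} and Lemma \ref{lem:basic}(2) remain valid after conditioning, uniformly in $R$: with a hard core they are deterministic, and the conditioned Poisson process is a subset of a Poisson process. By \eqref{eq:tail}, Condition \eqref{eq:cond} has positive conditional probability for large $R$.

The finite configuration $\omega'=\omega\cap\Lambda_R$ is empty in the first two examples. In the third it has at most one atom per unit cell, so that $\|H^\eps_{\omega'}-M\|\leq\varrho^{-1}\int\|k\|+o(1)$ as $\eps\to0$, uniformly in $R$. In all cases Lemma \ref{lem:compare} applies, and the index vanishes with positive probability. This contradicts (1).
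\end{proof}

\subsection{The periodic table}
Let $W=\F^n$ be an irreducible graded $Cl_{p,q+d}$-module with grading operator $\Gamma_W$. Its first $p+q$ generators serve as the $e_i$. We denote the last $d$, which have square $-1$, by $f_1,\ldots,f_d$. The operator $\sfD=\sum_jf_j\partial/\partial x_j$ is self-adjoint, anti-commutes with $\Gamma_W$, and has square $-\Delta$. We take $B=0$ and
\begin{equation}\label{eq:dirac}
H_0=\Gamma_W-2e^{\Delta}(\sfD+\Gamma_W).
\end{equation}
Here $M=\Gamma_W$, and $k$ is a Gaussian times a polynomial of degree one.

\begin{prop}\label{prop:dirac}
The operator \eqref{eq:dirac} is invertible, and $\Ind(H_0,0)$ generates $\mathfrak K_{p,q+d}$.
\end{prop}
\begin{proof}
Interpolate linearly between the Fourier multipliers $e^{-|\xi|^2}$ and $(1+|\xi|^2)^{-1}$. For each such multiplier $a$, the square of $\Gamma_W-2a(\sfD+\Gamma_W)$ is $(1-2a)^2+4a^2|\xi|^2$, which is bounded away from zero. Moreover $a(\sfD+\Gamma_W)$ has a continuous symbol vanishing at infinity, so its commutators with $u_j(X)$ are compact. We may therefore compute the index with
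\[
J=\Gamma_W-2(\sfD+\Gamma_W)^{-1}=-(\sfD+\Gamma_W)\Gamma_W(\sfD+\Gamma_W)^{-1}.
\]
On the Sobolev space $H^1$ one checks that
\[
(\hat J-F)(\hat\sfD+\hat\Gamma_W)=(\hat\Gamma_W-F)(\hat\sfD+F).
\]
The operator $\hat\sfD+\hat\Gamma_W:H^1\to L^2$ is bijective and $(\hat\Gamma_W-F)^2=2$. Hence $\Ker(\hat J-F)$ and $\Ker(\hat\sfD+F)$ have the same dimension.

The operator $\hat\sfD+F$ is Witten's deformation~\cite{Witten} of the de Rham operator by the convex function $|x|$. Explicitly, the operators $c_j=\frac12(\gamma^j-\hat f_j)$ satisfy the canonical anti-commutation relations, and for $\psi\in H^1$,
\[
\|(\hat\sfD+F)\psi\|^2=\sum_j\Big\|\frac{\partial\psi}{\partial x_j}+u_j\psi\Big\|^2+2\int_{\R^d}\sum_{i,j}\frac{\delta_{ij}-u_iu_j}{|x|}\langle c_i\psi,c_j\psi\rangle\,dx.
\]
The integral converges because $d\geq2$. Both terms are non-negative. They vanish exactly when $\psi=e^{-|x|}\psi_0$ with $\psi_0$ constant and $c_j\psi_0=0$ for all $j$. These vectors form a space of dimension $2^{-d}\dim(W\otimes\bigwedge^*\R^d)=\dim W$. So $\Ker(\hat J-F)$ is an irreducible graded module.
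\end{proof}

Theorems \ref{thm:limit} and \ref{thm:index} now give the following.

\begin{cor}\label{cor:table}
Let $d\geq2$ and consider any symmetry class with $\mathfrak K_{p,q+d}\neq0$. Let $H^\eps_\omega$ be the Hamiltonian \eqref{eq:Heps} associated to \eqref{eq:dirac} on a Poisson process, with $\eps$ sufficiently small. Then almost surely $0$ lies in the spectrum, $H^\eps$ is localised on a neighbourhood of $0$, and $\Ind(H^\eps_\omega,0)$ generates $\mathfrak K_{p,q+d}$. The same holds for the Mat\'ern process, and for the Delone set of Example \ref{ex:lattices}(3) if $\varrho>\int\|k\|$.
\end{cor}

\subsection{The quantum Hall effect on an amorphous Delone set}
We return to the Hamiltonian \eqref{eq:BM} in the plane, with a constant magnetic field $b\beta^2$, where $b>0$. It equals $\varrho\beta^{-2}H^\beta_\omega$, for the data $M=0$, $k(x)=e^{-|x|}$ and $\langle x,By\rangle=\frac b2(x_1y_2-x_2y_1)$.

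Let $\phi_m(x)=L_m(b|x|^2/2)e^{-b|x|^2/4}$, where $L_m$ is the Laguerre polynomial. The projection $\Pi_m$ onto the $m$th Landau level has kernel $\frac b{2\pi}e^{-i\langle x,By\rangle}\phi_m(x-y)$. All $\Pi_m$ have the same index, which is $1$ or $-1$ according to the orientation~\cite{ASS,BES}. The $\phi_m$ form an orthogonal basis of the radial functions, with $\|\phi_m\|^2=2\pi/b$. Therefore
\[
H_0=\sum_{m\geq0}\lambda_m\Pi_m,\qquad\lambda_m=\int_{\R^2}e^{-|x|}\phi_m(x)\,dx.
\]

\begin{lemma}\label{lem:landau}
Fix $N$. For small $b$ we have $\lambda_0>\lambda_1>\cdots>\lambda_N>\sup_{m>N}\lambda_m$, and $\lambda_N\to2\pi$ as $b\to0$.
\end{lemma}
\begin{proof}
Write $e^{-|x|}=\int_0^\infty e^{-a|x|^2}d\nu(a)$, where $d\nu=(4\pi)^{-1/2}a^{-3/2}e^{-1/4a}da$. The Laplace transform of $L_m$ gives
\[
\lambda_m=\int_0^\infty\frac{4\pi}{4a+b}\Big(\frac{4a-b}{4a+b}\Big)^md\nu(a).
\]
The range $a<b/4$ contributes $o(b)$, uniformly in $m$. The contribution of $a>b/4$ decreases with $m$. Its successive differences are at least $c_Nb$ for $m\leq N$, as one sees from the range $1\leq a\leq2$. The limit follows by dominated convergence.
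\end{proof}

\begin{thm}\label{thm:QHE}
Let $\omega\subset\R^2$ be the Delone set or the Mat\'ern process of Example \ref{ex:lattices}. Given $N\geq1$, fix $b>0$ sufficiently small and choose compact intervals $I_m\subset(\lambda_m,\lambda_{m-1})$ of positive length, for $1\leq m\leq N$. For all sufficiently small $\beta$, the Hamiltonian \eqref{eq:BM} with magnetic field $b\beta^2$ has the following properties, where $\Delta_m=\varrho\beta^{-2}I_m$.
\begin{enumerate}
\item It is localised on each $\Delta_m$. Almost surely $\Delta_m$ is contained in the spectrum, which is dense pure point there.
\item With a suitable orientation, almost surely $\Ind(H_\omega,E)=m$ for all $E\in\Delta_m$. For the Delone set, $P_E\in\mathcal{A}_{\mathrm{Sob}}$ for all such $E$.
\item For $m<N$, let $\Delta$ be the convex hull of $\Delta_m\cup\Delta_{m+1}$. Either $H$ is not localised on $\Delta$, or some fixed energy between the two plateaux is almost surely an eigenvalue of infinite multiplicity.
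\end{enumerate}
Everything except the inclusion of $\Delta_m$ in the spectrum holds for an arbitrary amorphous lattice with a hard core.
\end{thm}
\begin{proof}
For $E\in I_m$, the complement of the Fermi projection of $H_0$ is $\Pi_0+\cdots+\Pi_{m-1}$, by Lemma \ref{lem:landau}. So $\Ind(H_0,E)=m$ for a suitable orientation. In the Delone case $\varrho>1$, so that $\varrho\lambda_N>2\pi=\int k$ for small $b$. Parts (1) and (2) now follow from Theorems \ref{thm:limit} and \ref{thm:index}.

For (3), suppose that $H$ is localised on $\Delta$. As in the proof of Theorem \ref{thm:limit}, the sum in \eqref{eq:tail} is finite, with the supremum taken over $E\in\Delta$. For each such $E$ the index is then defined and almost surely constant. Suppose also that a given $E\in\Delta$ is almost surely not an eigenvalue, and let $E_j\to E$. Then $P_{E_j}\to P_E$ strongly, almost surely. By \eqref{eq:S} and \eqref{eq:tail}, the operators $S$ converge in norm, so the indices are eventually equal by Lemma \ref{lem:stable}.

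The index is not constant on $\Delta$, so some fixed $E\in\Delta$ must be an eigenvalue with positive probability. By Theorem \ref{thm:main} it lies between the plateaux. The expectation of $\operatorname{Tr}(\chi_01_{\{E\}}(H_\omega))$ is positive, and the ergodic theorem shows that the multiplicity is almost surely infinite.
\end{proof}

\begin{remark}
For projections in $\mathcal{A}_{\mathrm{Sob}}$ over an ergodic hull, Bourne and Prodan identify the Fredholm index with the noncommutative Chern number~\cite{BP}, see also~\cite[Section 6.2.1]{BM}. On the Delone set of Theorem \ref{thm:QHE}, the Kubo--Chern formula for the Hall conductance therefore takes the constant value $m$ on $\Delta_m$, up to the choice of orientation, although $\Delta_m$ contains no spectral gap.
\end{remark}

\end{document}
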